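\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\SBr}{SBr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\charak}{char}

\begin{document}

\title[A short proof of the noncrossed product bounds]{A short proof of the noncrossed product bounds over Henselian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a Henselian field with global residue field, Witt's decomposition partitions the inertially split Brauer classes into fibers. Hanke, Neftin and Sonn proved that in each fiber an index bound decides whether noncrossed products occur.

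We give a short proof of this theorem. Dividing Hasse invariants turns one noncrossed product into infinitely many of a larger index. The Galois subfields needed to verify this come from a quadratic relation satisfied by Frobenius elements. We also shorten the proof that the bounds of non-cyclic fibers are finite away from the residue characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Consider a division algebra of finite dimension over its center $F$. It is a \emph{crossed product} if one of its maximal subfields is Galois over $F$, and a \emph{noncrossed product} if none is. The first noncrossed products are due to Amitsur \cite{Am}. Brussel \cite{Br} later found them over fields as small as $\Q((t))$.

Brussel's examples are best described through a decomposition that goes back to Witt \cite{Wi} and Scharlau \cite{Sch}. Let $F$ be Henselian, with residue field $K$ and value group $\Gamma$, and let $\Delta$ be the divisible hull of $\Gamma$. The Brauer classes with an unramified splitting field form a group
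\begin{equation}\label{eq:witt}
\SBr(F)\cong\Br(K)\oplus\Hom(G_K,\Delta/\Gamma).
\end{equation}
Here $G_K$ is the absolute Galois group, $\Delta/\Gamma$ is discrete, and homomorphisms are continuous. The coset $\Br(K)+\chi$ is the \emph{fiber over $\chi$}. We write $K(\chi)$ for the abelian extension of $K$ fixed by $\ker\chi$, and $|\chi|$ for its degree. Every index occurring in the fiber is divisible by $|\chi|$.

From now on $K$ is a global field. Hanke and Sonn \cite{HS} located the noncrossed products in the fibers for which $\im\chi$ is cyclic. For arbitrary $\chi$ there is the following theorem of Hanke, Neftin and Sonn \cite[Theorem 1.1]{HNS}.\footnote{All statement numbers from \cite{HNS}, and all comparisons with it, refer to the arXiv version.}

\begin{thm}\label{thm:main}
To each $\chi$ and each prime number $p$ one can attach a bound $b_p(\chi)\in\{0,1,2,\dots,\infty\}$ with the following properties. Let $m=\prod p^{n_p}$ be a positive integer.
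\begin{enumerate}
\item[(a)] If $n_p\le b_p(\chi)$ for every $p$, then no division algebra of index $m|\chi|$ in the fiber over $\chi$ is a noncrossed product.
\item[(b)] Otherwise infinitely many division algebras of index $m|\chi|$ in this fiber are noncrossed products.
\end{enumerate}
\end{thm}

The proof in \cite{HNS} converts the problem into an existence problem for Galois extensions with prescribed local degrees. The conversion requires an analysis of certain exceptional primes, called isolated. The existence problem is then reduced to prime powers, and the exponent is lowered one step at a time by studying a Galois action on $C_p\times C_p$. The prime $\charak K$ is handled with the Grunwald--Wang theorem and the structure of local Galois groups. Galois extensions and their local degrees also underlie the study of tame division algebras in \cite{HNW}.

Our proof works with the Brauer classes themselves and has two main steps. Suppose that $\alpha+\chi$ is a noncrossed product of index $d|\chi|$, where $d$ divides $m$ and is not divisible by $\charak K$. First we divide the invariants of $\alpha$ by $m/d$ and add invariants at some auxiliary primes. This gives a class $\beta+\chi$ of index $m|\chi|$. Then we show that a Galois splitting field witnessing that $\beta+\chi$ is a crossed product has a Galois subfield of relative degree $m/d$, which leads to a witness for $\alpha+\chi$. The subfield comes from the relation
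\[
(\sigma-N\pp)(\sigma-1)=0
\]
for the Frobenius element $\sigma$ of an auxiliary prime $\pp$. This treats all such $d$ at once. Isolated primes, the auxiliary existence problem and the Grunwald--Wang theorem are not needed. Real primes and the prime $\charak K$ each take one application of weak approximation.

The same tools give the second theorem of \cite{HNS}.

\begin{thm}\label{thm:finite}
Let $p\ne\charak K$, and suppose that $\im\chi$ contains $C_p\times C_p$. Let $p^s$ be the order of the group of $p$-power roots of unity of $K(\chi)$. For $p=2$, let $2^r$ be the corresponding order for $K(\chi)(\sqrt{-1})$. Then
\[
b_p(\chi)\le 2s\quad\text{if $p$ is odd},\qquad b_p(\chi)\le 2r+3\quad\text{if $p=2$}.
\]
In particular $b_p(\chi)$ is finite, and it is zero if $\mu_p\not\subseteq K(\chi)$.
\end{thm}

The bounds obtained in \cite[\S3]{HNS} are $2s$ and $2r+4$.

Several ideas below are taken from the earlier papers. The language of covers, and the use of a prime that splits in a cyclotomic extension to find an abelian subcover, come from \cite[\S\S6--7]{HS}. Constraining the conjugation action by primes with given Frobenius is the idea of \cite[Lemma 2.9]{HNS}, and Section \ref{sec:finite} follows the plan of \cite[Proposition 3.3]{HNS}. No result of either paper is assumed. Section \ref{sec:ex} gives two examples that explain choices made in the proof.

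\section{Existence of bounds}

\subsection{Setup}
Fix $\chi$, and put $M:=K(\chi)$ and $B:=\Gal(M/K)$. The group $B$ is abelian. As in \cite{HNS}, the decomposition \eqref{eq:witt} is the usual one, in which the division algebra underlying $\chi$ has a commutative residue algebra. We write $\alpha^L$ for the restriction of $\alpha\in\Br(K)$ to a field $L$.

The field $F$ enters only through two facts, which hold over any residue field and are also the starting point of \cite{HNS}.
\begin{itemize}
\item We have $\ind(\alpha+\chi)=|\chi|\ind\alpha^M$ \cite[Theorem 5.15(a)]{JW}.
\item The division algebra underlying $\alpha+\chi$ is a crossed product if and only if $\alpha$ is split by a Galois extension of $K$ that contains $M$ and has degree $\ind(\alpha+\chi)$ \cite[Corollary 5]{Ha}.
\end{itemize}

About $K$ we use Chebotarev's density theorem, weak approximation, the structure of inertia groups \cite[Chapter IV]{Se}, and the description of $\Br(K)$ by Hasse invariants \cite[\S32]{Re}. The last says that the families $(\inv_\pp\alpha)_\pp$ identify $\Br(K)$ with the group of finitely supported families in $\Q/\Z$ that have sum zero, lie in $\frac12\Z/\Z$ at real primes and vanish at complex primes. If $L/K$ is finite Galois with local degrees $[L:K]_\pp$, then $\alpha^L$ has invariant $[L:K]_\pp\inv_\pp\alpha$ at the primes above $\pp$. Its index equals its order in $\Br(L)$.

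\subsection{Galois covers}
An \emph{$m$-cover} is a Galois extension $L/K$ with $L\supseteq M$ and $[L:M]=m$. Put
\[
X_m:=\{\alpha\in\Br(K)\mid \ind\alpha^M=m\text{ and no $m$-cover splits }\alpha\}.
\]
By the two facts above, the noncrossed products of index $m|\chi|$ in the fiber over $\chi$ correspond bijectively to the elements of $X_m$. Note that $X_1$ is empty.

An $m$-cover $L$ is \emph{full} at a finite prime $\pp$ if $[L:K]_\pp=m[M:K]_\pp$. Equivalently, the decomposition groups above $\pp$ contain
\[
A:=\Gal(L/M).
\]
We say that $L$ is full in a set of primes if it is full at each of them. Fullness passes to every cover contained in $L$.

\subsection{Test sets and subcovers}\label{sec:test}
Let $m_0$ be the largest divisor of $m$ that is not divisible by $\charak K$. Thus $m_0=m$ for number fields. A \emph{test set for $m$} is a finite set $T$ of finite primes of $K$, unramified in $M$ and of norm prime to $m_0$, whose Frobenius elements exhaust the abelian group $\Gal(M(\mu_{m_0})/K)$. By Chebotarev's theorem there are arbitrarily large test sets avoiding any given finite set. A test set for $m$ is also one for each divisor of $m$.

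Let $L$ be an $m$-cover that is full in $T$, and let $\pp\in T$ have Frobenius $\sigma\in B$. Let $D\supseteq I\supseteq W$ be the decomposition, inertia and wild inertia groups in $\Gal(L/K)$ of a prime above $\pp$. Then $D$ is the preimage of $\langle\sigma\rangle$, and $I\subseteq A$. The order of $W$ is prime to $m_0$, and $I/W$ is cyclic of order dividing $m_0$. The group $D/I$ is cyclic, generated by a lift of $\sigma$ which acts on $I/W$ as the $N\pp$-th power map. In particular,
\begin{equation}\label{eq:ab}
N\pp\equiv1\pmod{m_0}\quad\Longrightarrow\quad D/W\text{ is abelian}.
\end{equation}

\begin{prop}\label{prop:sub}
An $m$-cover $L$ that is full in a test set $T$ for $m$ contains a $d$-cover for every $d\mid m_0$.
\end{prop}

\begin{proof}
Take $\pp\in T$ with trivial Frobenius in $M(\mu_{m_0})$. Then $D=A$, and $A/W$ is abelian by \eqref{eq:ab}. Since $|W|$ and $m/m_0$ are prime to $m_0$, the abelianization of $A$ has a unique quotient of order $m_0$. By uniqueness, the corresponding extension of $M$ is Galois over $K$. Replacing $L$ by it, we may assume that $m=m_0$ and that $A$ is abelian. Now $W=1$ at all primes of $T$.

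Conjugation makes $A$ a module over the commutative ring $\Z[B]$. Given $\sigma\in B$, take $\pp\in T$ with Frobenius $\sigma$. Since $A\subseteq D$ and $D/I$ is abelian, we have $(\sigma-1)A\subseteq I$. On $I$ the element $\sigma$ acts as $N\pp$. Hence
\[
(\sigma-N\pp)(\sigma-1)A=0.
\]
A composition factor of $A$ is isomorphic to $\Z[B]/\mathfrak m$ for a maximal ideal $\mathfrak m$. In this field the relation forces each $\sigma$ to equal an integer, so the field is a prime field. Thus all composition factors of $A$ have prime order. Choosing a term of a composition series in each primary component of $A$, we obtain a submodule of index $d$. Its fixed field is a $d$-cover.
\end{proof}

\subsection{Dividing Hasse invariants}
Let $S(\alpha)$ denote the set of finite primes $\pp$ with $\inv_\pp\alpha\neq0$.

\begin{lem}\label{lem:div}
Let $\ind\alpha^M=d$ and $m=de$. Let $T$ be a test set for $m$ disjoint from $S(\alpha)$. Then there is $\beta\in\Br(K)$ with $\ind\beta^M=m$ and
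\[
e\inv_\pp\beta=\inv_\pp\alpha\quad(\pp\in S(\alpha)),\qquad
\inv_\pp\beta=\frac1{m[M:K]_\pp}\quad(\pp\in T).
\]
Every $m$-cover that splits $\beta$ is full in $T$.
\end{lem}

\begin{proof}
Let $f$ be the exponent of $B$. As $B$ has an element of order $f$, Chebotarev's theorem gives a finite prime $\qq\notin S(\alpha)\cup T$ with $[M:K]_\qq=f$. Choose invariants on $S(\alpha)\cup T$ as required, choose the invariant at $\qq$ to make the sum zero, and take all others to be zero. This defines $\beta$.

The invariants of $\beta^M$ equal $1/m$ above $T$, and they are killed by $m$ above $S(\alpha)$ because $d\alpha^M=0$. It remains to consider $\qq$. If $\pp$ is infinite or lies in $T$, its decomposition group in $B$ is cyclic, so $[M:K]_\pp$ divides $f$. Therefore
\[
mf\inv_\qq\beta=-\sum_{\pp\in S(\alpha)}df\inv_\pp\alpha=\sum_{\pp\mid\infty}df\inv_\pp\alpha=0,
\]
where the last equality again uses $d\alpha^M=0$. So $\ind\beta^M=m$. Finally, if an $m$-cover $L$ splits $\beta$, then $m[M:K]_\pp$ divides $[L:K]_\pp$ for $\pp\in T$, so $L$ is full in $T$.
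\end{proof}

Real primes are dealt with by a standard quadratic twist.

\begin{lem}\label{lem:real}
Let $K$ be a number field and $S$ a finite set of finite primes. If a $d$-cover $L$ contains a $(d/2)$-cover $L_0$, then some totally imaginary $d$-cover has the same local degrees in $S$ as $L$.
\end{lem}

\begin{proof}
We may assume that $L_0$ has a real prime, since otherwise $L$ will do. Write $L=L_0(\sqrt y)$. As $L/K$ is Galois, the $K$-conjugates of $y$ lie in $yL_0^{\times2}$. So $y$ has the same sign at all real primes of $L_0$ above a given prime of $K$. By weak approximation there is $a\in K^\times$ which is a local square at each prime of $S$ and makes $ay$ negative at every real prime of $L_0$. Then $ay$ is not a square, and its conjugates lie in $ayL_0^{\times2}$. Hence $L_0(\sqrt{ay})$ is a $d$-cover with the required properties.
\end{proof}

\begin{prop}\label{prop:up}
If $X_d$ is nonempty for some $d\mid m_0$, then $X_m$ is infinite.
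\end{prop}

\begin{proof}
Let $\alpha\in X_d$ and $e=m/d$, and take $T$ and $\beta$ as in Lemma \ref{lem:div}. Suppose that an $m$-cover $L$ splits $\beta$. It is full in $T$, so it contains a $d$-cover $L'$ by Proposition \ref{prop:sub}. For $\pp\in S(\alpha)$, the degree $[L:K]_\pp$ kills $\inv_\pp\beta$ and divides $e[L':K]_\pp$. Hence
\[
[L':K]_\pp\inv_\pp\alpha=e[L':K]_\pp\inv_\pp\beta=0.
\]
Thus $\alpha^{L'}$ is trivial at all finite primes.

Since $\alpha\in X_d$, the class $\alpha^{L'}$ must be nontrivial at a real prime. So $K$ is a number field, and $d$ is even because $d\alpha^{L'}=0$. By Proposition \ref{prop:sub}, $L'$ contains a $(d/2)$-cover. Lemma \ref{lem:real} now gives a totally imaginary $d$-cover with the same local degrees in $S(\alpha)$ as $L'$. This cover splits $\alpha$, a contradiction.

Therefore $\beta\in X_m$. As $m\ge d>1$, the invariants of $\beta$ are nonzero throughout $T$. Since $T$ can be arbitrarily large, $X_m$ is infinite.
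\end{proof}

\subsection{The characteristic}
The next statement corresponds to \cite[Lemma 2.7]{HNS}.

\begin{lem}\label{lem:wild}
If $p=\charak K$, then $X_{p^n}$ is empty for all $n$.
\end{lem}

\begin{proof}
Let $\ind\alpha^M=p^n$ with $n\ge1$. Then $S=S(\alpha)$ is nonempty, and any $p^n$-cover that is full in $S$ splits $\alpha$. We build one from $M$ in $n$ steps of degree $p$.

Suppose that $L$ is a cover full in $S$, and write $\wp(x)=x^p-x$. For $\pp\in S$ and a uniformizer $t$, the elements $t^{-j}$ with $j>0$ prime to $p$ are distinct in $K_\pp/\wp(K_\pp)$. So $K_\pp$ has infinitely many Artin--Schreier extensions, and one of them is not contained in the completion $L_\pp$. That is, some $a_\pp\in K_\pp$ lies outside $\wp(L_\pp)$. The subgroup $\wp(K_\pp)$ is open by Hensel's lemma. Weak approximation therefore gives $a\in K$ with $a\notin\wp(L_\pp)$ for all $\pp\in S$. Adjoining a root of $x^p-x-a$ to $L$ gives a cover whose degree, and whose local degrees in $S$, are $p$ times those of $L$. It is again full in $S$.
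\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Define
\[
b_p(\chi):=\sup\{n\ge0\mid X_{p^k}=\emptyset\text{ for all }0\le k\le n\}.
\]

(a) Let $\ind\alpha^M=m$, and let $\alpha=\sum\alpha_p$ be the primary decomposition. Then $\ind\alpha_p^M=p^{n_p}$. Since $n_p\le b_p(\chi)$, some $p^{n_p}$-cover splits $\alpha_p$. The compositum of these covers is an $m$-cover that splits $\alpha$. So $X_m$ is empty.

(b) Suppose that $n_p>b_p(\chi)$, and put $d=p^{b_p(\chi)+1}$. Then $X_d$ is nonempty. By Lemma \ref{lem:wild} we have $p\ne\charak K$, so $d\mid m_0$. By Proposition \ref{prop:up}, $X_m$ is infinite. \qed

\section{Finiteness of bounds}\label{sec:finite}

\subsection{Inertia groups}
We keep the hypotheses of Theorem \ref{thm:finite}. Put $c=s$ if $p$ is odd and $c=r+1$ if $p=2$. Fix an integer $n$ with $0\le n\le b_p(\chi)$, and a test set $T$ for $p^k$, where $k=\max(n,c+1)$.

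Apply Lemma \ref{lem:div} with $\alpha=0$ and $m=p^n$. Since $X_{p^n}$ is empty, we obtain a $p^n$-cover $L$ that is full in $T$. We use the notation of \S\ref{sec:test}, where now $W=1$. A prime of $T$ with trivial Frobenius in $M(\mu_{p^k})$ has $D=A$. Hence $A$ is generated by two elements, and it is abelian by \eqref{eq:ab}.

\begin{lem}\label{lem:inertia}
Every $\sigma\in B$ of order $p$ is the Frobenius of a prime of $T$ with $|I|\le p^c$.
\end{lem}

\begin{proof}
Regard $U=\Gal(M(\mu_{p^k})/M)$ as a subgroup of $(\Z/p^k\Z)^\times$. The norms $q$ of the primes of $T$ with Frobenius $\sigma$ fill a coset $C$ of $U$. At such a prime, $\sigma$ acts on the cyclic $p$-group $I$ as $q$, so $|I|$ divides $q^p-1$. We are therefore done unless
\begin{equation}\label{eq:q}
q^p\equiv1\pmod{p^{c+1}}
\end{equation}
for all $q\in C$. Assume this. Then \eqref{eq:q} also holds for all $q\in U$.

If $p=2$, all elements of $U$ are $\pm1$ modulo $2^{r+1}$. This gives $\mu_{2^{r+1}}\subseteq M(\sqrt{-1})$, contrary to the definition of $r$. If $p$ is odd and $s=0$, all elements of $U$ are $1$ modulo $p$, contrary to $\mu_p\not\subseteq M$.

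So $p$ is odd and $s\ge1$. Then \eqref{eq:q} means $q\equiv1\pmod{p^s}$. The classes with this property form a cyclic group, which equals $U$ by the definition of $s$. Hence $C=U$. A prime with $q\equiv1\pmod{p^k}$ shows, by \eqref{eq:ab}, that $\sigma$ acts trivially on $A$. At a prime with $q\equiv1+p^s\pmod{p^k}$, the order of $I$ then divides $q-1$, so $|I|\le p^s$.
\end{proof}

\subsection{A group extension}
The following is a case of \cite[Proposition 3.4]{HNS}. We prove it by the classical computation for $p$-groups with a single subgroup of order $p$.

\begin{lem}\label{lem:group}
Let $P$ be a finite $p$-group with a normal subgroup $Z\ne1$ such that $P/Z\cong C_p\times C_p$. If $\langle x,Z\rangle$ is cyclic for all $x\in P\setminus Z$, then $|Z|=2$.
\end{lem}

\begin{proof}
Each $x\notin Z$ generates $\langle x,Z\rangle$. So $Z$ is central, and $x^p$ generates $Z$. Let $x,y$ generate $P$ modulo $Z$. Replacing $y$ by a power with exponent prime to $p$, we may assume that $x^py^p=1$. The commutator $z=[y,x]$ is central, so $z^p=[y^p,x]=1$ and $(xy)^p=z^{p(p-1)/2}$. As $xy\notin Z$, this element generates $Z$. Hence $p=2$ and $|Z|=2$.
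\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
The $p^c$-torsion subgroup $A[p^c]$ is normal in $\Gal(L/K)$ and has order at most $p^{2c}$. Put $Z=A/A[p^c]$, and let $P\subseteq\Gal(L/K)/A[p^c]$ be the preimage of a subgroup $C_p\times C_p$ of $B$.

Let $x\in P\setminus Z$ have image $\sigma\in B$, and take a prime as in Lemma \ref{lem:inertia}. Then $I\subseteq A[p^c]$, so $\langle x,Z\rangle=D/A[p^c]$ is a quotient of the cyclic group $D/I$. By Lemma \ref{lem:group}, $Z$ is trivial if $p$ is odd, and $|Z|\le2$ if $p=2$. Since $p^n=|A|\le p^{2c}|Z|$, we get $n\le2s$ and $n\le2r+3$, respectively.
\end{proof}

\section{Examples}\label{sec:ex}

The first example shows why the twist in Lemma \ref{lem:real} is needed.

\begin{ex}
Let $K=M=\Q$. The field $L=\Q(\mu_5)$ is a totally imaginary $4$-cover, full at $2$ and in the test set $\{3,13\}$. The only $2$-cover it contains is the real field $\Q(\sqrt5)$. This field does not split the class with invariant $1/2$ at $2$ and at $\infty$. So local degree conditions at real primes do not pass to subcovers. The same point arises in the proof of \cite[Lemma 2.5]{HNS}.
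\end{ex}

The second shows why Lemma \ref{lem:div} prescribes maximal local indices only at unramified primes.

\begin{ex}
Let $K=\Q$ and $M=\Q(\sqrt{-1},\sqrt{42})$. The local degree of $M$ is $4$ at the primes $2,3,7$ and at most $2$ elsewhere, so no prime is isolated in the sense of \cite{HNS}. Suppose that $\alpha^M$ had index $2^n>1$ and local index $2^n$ above each of $2,3,7$. Then the $2$-primary part of $2^{n+1}\alpha$ would have invariant $1/2$ at exactly three primes, which is impossible. Thus the class sought in the proof of \cite[Proposition 2.3]{HNS} need not exist when $p=2$. The proof above does not require such a class.
\end{ex}

\end{document}
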